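\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ke}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\gl}{\mathrm{gl}}
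\newcommand{\bI}{\bar{I}X}
\newcommand{\br}{\mathbf{r}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cev}{\check{ev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Quasimap wall-crossing in integral cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the wall-crossing formula of Ciocan-Fontanine and Kim from rational Chow groups to the double point cobordism of derived Deligne--Mumford stacks, with integer coefficients. The formula holds in all genera and for all GIT targets of quasimap theory, orbifolds included. It is an identity on the stack of quasimaps to the target itself. It specializes to the theorems of Ciocan-Fontanine--Kim and of Zhou on virtual classes, and it gives explicit wall-crossing formulas for all virtual Chern numbers.
\end{abstract}

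\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let a reductive group $G$ act on a complex affine variety $W$ with at worst lci singularities. Let $\theta$ be a character whose semistable locus $W^{ss}$ is nonempty, smooth, and equal to the stable locus. Then $X=[W^{ss}/G]$ is a smooth Deligne--Mumford stack, proper over $X_0=\Spec \cO(W)^G$. For each stability parameter $\ke$, the $\ke$-stable quasimaps to $X$ of genus $g$ and class $\beta$ with $n$ markings form a Deligne--Mumford stack $Q^\ke_{g,n}(X,\beta)$. It is proper over $X_0$ and has a perfect obstruction theory (\cite{CKM}, \cite[Theorem 2.7]{CCK}). For large $\ke$, written $\ke=\infty$, it is the stack of stable maps.

Ciocan-Fontanine and Kim conjectured a formula for the dependence of the virtual class on $\ke$, and proved it for complete intersections in projective space \cite[Conjecture 1.1, Theorem 1.6]{CK}. Clader, Janda and Ruan gave another approach to these targets \cite{CJR}. Zhou proved the conjecture for every $X$ as above \cite{Z}. His master space has since been used to obtain a $K$-theoretic formula \cite{ZZ} and twisted and equivariant versions \cite{GZZ}. These identities are stated with rational coefficients. For a general target they compare the two sides after push-forward to a space of quasimaps to projective space, or to a point.

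A moduli stack with its derived structure has a finer invariant, its cobordism class as a derived orbifold. This class is defined without denominators, and it determines the virtual class, the virtual structure sheaf, and all virtual Chern numbers. In Gromov--Witten theory the Chern numbers were studied by Coates and Givental \cite{CG}, and the topological version of the integral class is used by Abouzaid and Bai \cite{AB}. The main result of this paper is that the wall-crossing formula holds for these cobordism classes, over the integers and before any push-forward to projective space.

\subsection{Cobordism groups}
We use the double point relation of Levine and Pandharipande \cite{LP}, with derived stacks in place of smooth varieties. For the corresponding theories of derived schemes see \cite{LS,AY}. A \emph{divisor} on a derived stack means a line bundle with a section, or its derived zero locus. Divisors are added by tensor product.

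\begin{Def}\label{def:Omega}
Let $Z\to S$ be a morphism of derived algebraic stacks. A \emph{cycle} is a morphism $M\to Z$ such that $M$ is quasi-smooth and $M\to S$ is proper and of Deligne--Mumford type. The abelian group $\Omega(Z/S)$ is generated by the isomorphism classes of cycles. The relations are $[M\sqcup M']=[M]+[M']$ and
\begin{equation}\label{dpr}
[Y_\infty]=[D]+[D']-[\PP_{D\cap D'}(\cO(D)\oplus\cO)],
\end{equation}
for each cycle $Y$ with a morphism to $\PP^1$ and each decomposition $Y_0=D+D'$ of the fiber over $0$ as a sum of divisors.
\end{Def}

The factors $1/k!$ of the usual wall-crossing formula will be replaced by the symmetric powers $\Sym^kM=[M^k/S_k]$. We need to apply these to differences of cycles.

\begin{Prop}\label{prop:sym}
The assignment $[M]\mapsto[\Sym^kM]$ extends uniquely to operations
$\Sym^k:\Omega(Z/S)\to\Omega(\Sym^kZ/\Sym^kS)$, $k\geq0$, such that
\[
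\Sym^k(\tau+\tau')=\sum_{a+b=k}\Sym^a\tau\cdot\Sym^b\tau'.
\]
The product is induced by the maps $\Sym^aZ\times\Sym^bZ\to\Sym^{a+b}Z$.
\end{Prop}

\subsection{Geometric wall-crossing}\label{sec:statement}
As in \cite{Z}, we replace $\theta$ by a multiple so that $\bigoplus_jH^0(W,L_\theta^j)^G$ is generated in degree one over $\cO(X_0)$. This only rescales $\ke$. A choice of generators gives a map $[W/G]\to[\CC^{N+1}/\CC^*]$, and hence morphisms $i$ from stacks of quasimaps to $X$ to stacks of quasimaps to $\PP^N$. They preserve the degree $d(\beta)=\beta(L_\theta)$ and the lengths of base points.

Let $\fQ_{g,n}(X,\beta)$ be the stack of all prestable quasimaps, that is, of quasimaps whose base points avoid the nodes and markings. It is a quasi-smooth derived Artin stack. It contains $Q^\ke_{g,n}(X,\beta)$ as the open substack where base points have length at most $1/\ke$ and $\omega_{\log}\otimes L_\theta^\ke$ is ample. When the class $\beta$ is omitted we mean the union over all classes.

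Each marking gives an evaluation map to a smooth stack $\cI$, which records the image $x$ of the marking and the tangent line $T$ of the curve there. If $X$ is a variety then $\cI=X\times B\CC^*$. The orbifold case is described in \S\ref{sec:derived}. For $d(\beta)>0$, let $\fT_\beta\to\cI$ be the stack of \emph{tails}. Its fiber over $(x,T)$ parametrizes one-pointed prestable quasimaps of class $\beta$ which have smooth rational domain and send the marking to $x$. If $T'$ is the tangent line of the tail at its marking, put $\Theta=T\otimes T'$. Writing $\fT=\coprod_\beta\fT_\beta$, we have gluing maps
\[
\gl:\fQ_{g,n+k}(X)\times_{\cI^k}\fT^k\longrightarrow\fQ_{g,n}(X).
\]

\begin{Def}\label{def:mu}
Let $E_\beta\subset\fT_\beta$ be the open substack of tails with no base point of length $d(\beta)$. Let $A_\beta$ be the open substack of the total space of $\Theta^\vee$ over $\fT_\beta$ where the vector $w\in\Theta^\vee$ is nonzero or the tail lies in $E_\beta$. Let $P_\beta=\PP_{E_\beta}(\Theta\oplus\cO)$. The \emph{correcting class} is
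\[
\mu_\beta=[A_\beta]-[P_\beta]\in\Omega(\fT/\cI).
\]
\end{Def}

Lemma \ref{lem:Aproper} shows that $A_\beta$ and $P_\beta$ are cycles. For $\tau\in\Omega(\fT/\cI)$, we define $\lan\tau\ran^\ke_{g,n,\beta}\in\Omega(\fQ_{g,n}(X,\beta)/X_0)$ to be the part of total class $\beta$ in
\begin{equation}\label{bracket}
\sum_{k\geq0}\gl_*\Big([Q^\ke_{g,n+k}(X)/S_k]\times_{\Sym^k\cI}\Sym^k\tau\Big).
\end{equation}
It is a finite sum, whose term $k=0$ is $[Q^\ke_{g,n}(X,\beta)]$.

Given an integer $m\geq1$, let $\ke_-=1/m$ and let $\ke_+$ be slightly larger. Call a prestable quasimap \emph{semistable} if its base points have length at most $m$ and $\omega_{\log}\otimes L_\theta^{\ke_+}$ is ample. These form an open substack $\fQ^{ss}_{g,n}(X,\beta)$, which contains both stacks $Q^{\ke_\pm}_{g,n}(X,\beta)$. Attaching tails of degree $m$ preserves semistability.

\begin{Thm}\label{Main}
\begin{enumerate}
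\item[(i)] If $2g-2+n+d(\beta)/m>0$, then
\[
[Q^{\ke_-}_{g,n}(X,\beta)]=\Big\lan\sum_{d(\beta')=m}\mu_{\beta'}\Big\ran^{\ke_+}_{g,n,\beta}
\qquad\text{in }\ \Omega(\fQ^{ss}_{g,n}(X,\beta)/X_0).
\]
\item[(ii)] If $\ke>0$ and $2g-2+n+\ke\, d(\beta)>0$, then
\[
[Q^{\ke}_{g,n}(X,\beta)]=\Big\lan\sum_{0<d(\beta')\leq1/\ke}\mu_{\beta'}\Big\ran^{\infty}_{g,n,\beta}
\qquad\text{in }\ \Omega(\fQ_{g,n}(X,\beta)/X_0).
\]
\end{enumerate}
Both identities remain true when all stacks are divided by a subgroup $\Gamma\subset S_n$ permuting the first $n$ markings.
\end{Thm}

There are no $\ke$-stable quasimaps when the inequality in (ii) fails, so the theorem applies to every moduli space of the theory. The parameter $\ke=0+$ is included, by taking $\ke$ small.

\subsection{Consequences in Chow groups}
Let $\Lambda$ be a $\QQ$-algebra and let $f(x)=x+f_2x^2+\cdots\in\Lambda[[x]]$. Let $\phi$ be the multiplicative characteristic class with $\phi(L)=c_1(L)/f(c_1(L))$ for line bundles. For a quasi-smooth Deligne--Mumford stack $M$ with tangent complex $\TT_M$, put
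\[
[M]^f=\phi(\TT_M)\cap[M]^{\vir}\in A_*(M)\otimes\Lambda .
\]
The choice $f(x)=x$ gives the virtual class. When the $f_j$ are indeterminates, $[M]^f$ records all virtual Chern classes and their products.

Let $\bI$ be the rigidified cyclotomic inertia stack, and let $\br$ be the function on it giving the order of the band. Let $\cev$ be evaluation followed by inversion of the band. For a variety, $\bI=X$, $\br=1$ and $\cev=ev$. Consider the prestable quasimaps of class $\beta$ from a parametrized $\PP^1$ with a possibly twisted marking at $\infty$. Let $\CC^*$ rotate $\PP^1$, and let $z$ be the weight of $T_0\PP^1$. Denote by $F_\beta$ the fixed locus and by $N_\beta$ its virtual normal bundle, and set
\[
I^f_\beta(z)=\frac{\br}{\phi(T_{\bI})}\;\cev_*\left(\frac{\phi(N_\beta)}{e(N_\beta)}\cap[F_\beta]^f\right).
\]
For $f(x)=x$ this is the coefficient of $q^\beta$ in the small $I$-function. For a Laurent series $h(z)$ we define a truncation by
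\begin{equation}\label{trunc}
[h]_{+,f}=h(z)-\Res_{u=0}\frac{h(u)\,du}{\br\, f((z-u)/\br)},
\end{equation}
where $1/f((z-u)/\br)$ is expanded in nonnegative powers of $u$. For $f(x)=x$ it discards the negative powers of $z$. Finally, put
\[
\mu^f_\beta(z)=\big[f(z)I^f_\beta(z)\big]_{+,f}.
\]

On quasimaps to $\PP^N$, let $c$ be the contraction of the rational tails of degree $m$. Let $b_k$ be the map which replaces the last $k$ markings by base points of length $m$.

\begin{Cor}\label{cor:Chow}
If $2g-2+n+d(\beta)/m>0$, then
\[
i_*[Q^{\ke_-}_{g,n}(X,\beta)]^f=\sum_{k\geq0}\sum_{\vec\beta}\frac1{k!}\,b_{k*}c_*i_*
\Big(\prod_{a=1}^kev_{n+a}^*\mu^f_{\beta_a}(-\psi_{n+a})\cap[Q^{\ke_+}_{g,n+k}(X,\beta_0)]^f\Big)
\]
in $A_*(Q^{\ke_-}_{g,n}(\PP^N,d(\beta))\times X_0)\otimes\Lambda$. The inner sum is over the splittings $\beta=\beta_0+\dots+\beta_k$ with $d(\beta_a)=m$ for $a\geq1$. If $X\subset\PP^N$ is a complete intersection, the identity holds without $i_*$, in the Chow group of $Q^{\ke_-}_{g,n}(X,\beta)$.
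\end{Cor}

For $f(x)=x$ this is \cite[Theorem 1.11.1]{Z}, written for markings which are not trivialized as gerbes, and the last sentence is \cite[Theorem 1.6]{CK}.

Suppose that $X_0$ is a point. Let $F^{\ke,f}_g(q,\mathbf t(\psi))$ be the genus $g$ descendant potential defined with $[Q^\ke_{g,n}(X,\beta)]^f$ in place of the virtual class.

\begin{Cor}\label{cor:num}
For $g\geq1$, every $\ke\geq0+$ and every $f$,
\[
F^{\ke,f}_g(q,\mathbf t(\psi))=F^{\infty,f}_g\Big(q,\ \mathbf t(\psi)+\sum_{0<d(\beta)\leq1/\ke}q^\beta\mu^f_\beta(-\psi)\Big).
\]
\end{Cor}

The insertions need not be descendants. Since Theorem \ref{Main} holds on $\fQ_{g,n}(X,\beta)$, one may integrate over its two sides any Chow cohomology class of that stack. An example is a Chern class of the derived push-forward, from the universal curve, of the bundle associated to a representation of $G$.

\subsection{Complete intersections in projective space}
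For $X=\PP^N$ the stacks $A_d$ and $E_d$ are bundles of weighted projective stacks over $\cI$. By the proof of Lemma \ref{lem:Aproper}, their fibers are
\[
\PP(1^{N+1},2^{N+1},\dots,d^{N+1})\qquad\text{and}\qquad\PP(1^{N},2^{N+1},\dots,d^{N+1}),
\]
where the exponents are multiplicities.

Let $X\subset\PP^N$ be a smooth complete intersection of degrees $l_1,\dots,l_r$. To obtain its stacks $A_d$ and $P_d$, restrict those of $\PP^N$ to $X\times B\CC^*$. Then take the derived zero locus of the equations of $X$, viewed as a section of the vector bundle with fibers $\bigoplus_aH^0(\PP^1,L^{l_a}(-\infty))$. So the integral correcting classes are explicit in this case. Moreover $F_d=X$, and if $H$ is the hyperplane class then
\[
I^f_d(z)=\frac{\prod_{a=1}^r\prod_{j=1}^{l_ad}f(l_aH+jz)}{\prod_{j=1}^df(H+jz)^{N+1}} .
\]

For Fano complete intersections of index at least two, the correction terms of \cite{CK} vanish. In cobordism they do not vanish even for $X=\PP^N$, $N\geq1$. Indeed, take $f(x)=x/(1+x)$, so that $\phi$ is the total Chern class. By \eqref{trunc}, the constant term of $\mu^f_d$ is
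\[
2-(N+1)\Big(1+\frac12+\dots+\frac1d\Big),
\]
which is nonzero unless $N=d=1$.

\subsection{Final remarks}
The proof of Theorem \ref{Main} does not use torus localization. We construct two degenerations whose central fibers have the same components, glued in different ways. The double point relation does not see the difference.

Several ingredients have precedents. Semistable quasimaps appear in \cite{Z}, and Stephens studies their moduli stack for the target $\PP^N$ in \cite{St}. For that target our first degeneration is modeled on deformation to the normal cone for the weighted blow-ups of \cite{MM}. The data we attach to tails resemble Woodward's scalings \cite{Wo} and Zhou's calibrations. The toric modification in \S\ref{sec:toric} is that of Gross and Schoen \cite{GS}, and it takes the place of Zhou's entangled tails.

Localization enters only in \S\ref{sec:ident}, to compute the image of $\mu_\beta$ in Chow groups. The integral class $\mu_\beta$ is the geometric one of Definition \ref{def:mu}. We do not prove an integral formula for it in terms of $F_\beta$ and $N_\beta$ alone.

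\section{Cobordism classes for moduli of quasimaps}

\subsection{Overview}
We first show that the class of the general fiber of a degeneration is determined by the components of its central fiber. With the help of a toric construction this gives Proposition \ref{prop:sym}. We then describe the derived stacks of quasimaps and tails.

\subsection{Set-up and conventions}\label{sec:conv}
We work over $\CC$. Stacks are derived algebraic stacks, locally of finite type, with quasi-compact and separated diagonal. Fiber products are derived. Properness and the Deligne--Mumford property refer to classical truncations. A morphism is quasi-smooth if its cotangent complex is perfect, with Tor-amplitude in cohomological degrees $\geq-1$.

By the transitivity triangle, every morphism from a quasi-smooth stack to a smooth stack is quasi-smooth. Hence \emph{a fiber product of quasi-smooth stacks over a smooth stack is quasi-smooth}. The relation \eqref{dpr} is preserved by such fiber products, so the products in \eqref{bracket} are well defined on cobordism classes in each factor. For the same reason, if $Y\to Z$ is a cycle and $Y\to\fB$ is a morphism to a smooth stack, then $U\mapsto Y\times_\fB U$ defines a homomorphism $\Omega(\fB/\fB)\to\Omega(Z/S)$.

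\subsection{Sums of divisors}
The first lemma is a form of the extended double point relation of \cite{LP}.

\begin{Lemma}\label{lem:sum}
Let $D,D'$ be divisors on a cycle $Y\to Z$. The class $[D+D']-[D]-[D']$ depends only on the cycle $D\cap D'\to Z$ and on the restrictions to it of $\cO(D)$ and $\cO(D')$.
\end{Lemma}

\begin{proof}
Let $\fB=[\AAA^3/(\CC^*)^2]$ classify two line bundles $L,L'$ with sections $a,b,c$ of $L$, $L'$ and $L\otimes L'$. Use homogeneous coordinates $[p:q]$ and $[s_0:s_1]$ on $\PP_\fB(\cO\oplus L)\times\PP^1$, and consider the closed substack
\[
s_1q=s_0ap,\qquad cp=bq.
\]
The first equation defines the blow-up of $\fB\times\PP^1$ along $\{a=s_1=0\}$. The second is a nonzero linear equation in $b,c$. So the substack is smooth.

Its fiber $s_0=0$ is $\{c=0\}$. Its fiber $s_1=0$ has two components. One is $\{p=0\}\cong\{b=0\}$, and the other is the blow-up $B$ of $\{a=0\}$ along $\{a=b=c=0\}$. They meet transversally along a copy of $\{a=b=0\}$. Deformation to the normal cone gives a second double point relation, which expresses $[B]-[\{a=0\}]$ by cycles lying over $\{a=b=c=0\}$. Hence, in $\Omega(\fB/\fB)$,
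\[
[\{c=0\}]-[\{a=0\}]-[\{b=0\}]=\sum_j\pm[U_j],
\]
where each $U_j\to\fB$ factors through $\{a=b=0\}$.

Pull this back along $Y\to[\AAA^2/(\CC^*)^2]\to\fB$, where the first map classifies $(D,D')$ and the second is given by $c=ab$. The pull-back $U_j'$ of $U_j$ to $[\AAA^2/(\CC^*)^2]$ factors through the origin $B(\CC^*)^2$. So the pull-back of $U_j$ to $Y$ is $(D\cap D')\times_{B(\CC^*)^2}U_j'$, which depends only on the stated data.
\end{proof}

\begin{Lemma}\label{lem:exchange}
Let $Y^\pm\to Z$ be two cycles with morphisms to $\PP^1$ and decompositions $Y_0^\pm=D_0^\pm+\dots+D_k^\pm$. Suppose that for each $a$ there is an isomorphism $D_a^+\cong D_a^-$ over $Z$ which identifies the restrictions of the divisors $D_b^+$ and $D_b^-$ for all $b$. Then $[Y^+_\infty]=[Y^-_\infty]$.
\end{Lemma}

\begin{proof}
Relation \eqref{dpr} with $D'$ empty gives $[Y^\pm_\infty]=[Y^\pm_0]$. Put $D^\pm_{>a}=\sum_{b>a}D^\pm_b$. Then
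\[
[Y_0^\pm]=\sum_a\big([D^\pm_a+D^\pm_{>a}]-[D^\pm_{>a}]\big).
\]
By Lemma \ref{lem:sum}, the $a$-th summand is determined by the cycle $D^\pm_a$ and the restrictions to it of the divisors $D_b^\pm$.
\end{proof}

It will be essential that the isomorphisms are not required to agree on the intersections $D_a\cap D_b$.

\subsection{A toric degeneration}\label{sec:toric}
Let $\Pi$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(x,s)$, at the point $(0,0)$. We view it as a family over the $s$-line, and we let $\CC^*$ act by scaling $x$. Put $y=s/x$.

The fiber over $s=0$ is $\Delta_0+\Delta_1$, where $\Delta_0$ is the strict transform of $\{s=0\}$ and $\Delta_1$ is the exceptional curve. The section $\sigma_0=\{x=\infty\}$ meets $\Delta_0$. The strict transform $\sigma_1$ of $\{x=0\}$ is a section meeting $\Delta_1$. Set
\[
\Pi'=\Pi\setminus\sigma_0,\qquad\Pi''=\Pi\setminus\sigma_1,\qquad\Pi^\circ=\Pi'\cap\Pi''.
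\]
Over $s\neq\infty$, the surface $\Pi^\circ$ is $\{xy=s\}\subset\AAA^3$, and the maps $(x,s):\Pi'\to\AAA^2$ and $(y,s):\Pi''\to\AAA^2$ are blow-ups of the origin.

For a finite set $J$, let $\Pi^J$ denote the fiber power over $\PP^1$.

\begin{Lemma}\label{lem:toric}
There are smooth toric varieties $\widetilde\Pi^J$ with proper toric morphisms to $\Pi^J$, which are functorial for bijections of $J$ and are isomorphisms over $s\neq0$. They have the following properties.
\begin{enumerate}
\item[(i)] The fiber over $s=0$ is a sum $\sum_{I\subset J}D_I$ of smooth divisors, and $D_I$ maps to $\prod_{j\in I}\Delta_1\times\prod_{j\notin I}\Delta_0$. Distinct subsets of the same cardinality give disjoint divisors. We put $D_a=\coprod_{|I|=a}D_I$.
\item[(ii)] The locus $x_j\neq0,\infty$ in $\widetilde\Pi^J$ is $\widetilde\Pi^{J\setminus\{j\}}\times\CC^*$, compatibly with the divisors $D_a$.
\end{enumerate}
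\end{Lemma}

\begin{proof}
Over $s\neq\infty$, the fan of $\Pi^J$ is the cone over the decomposition of $\RR^J$ into products of the intervals $(-\infty,0]$, $[0,1]$ and $[1,\infty)$. Here the coordinate $e_j$ is the order of $x_j$ divided by the order of $s$. Each cell is the product of a cube and an orthant. Cut the cube into simplices by the hyperplanes $e_j=e_{j'}$. These subdivisions agree on common faces and leave the recession fan unchanged. They define $\widetilde\Pi^J$.

The simplices are unimodular, so $\widetilde\Pi^J$ is smooth. The vertices are the indicator functions of the subsets $I\subset J$, and two of them lie in a common cell only if the subsets are nested. This proves (i). The subdivision induced on $\{e_j=0\}$ is the one for $J\setminus\{j\}$, which proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:sym}}\label{sec:symproof}
For a cycle $M$, the element $\sum_k[\Sym^kM]$ of the commutative ring $\prod_k\Omega(\Sym^kZ/\Sym^kS)$ has constant term $1$, so it is a unit. This construction takes disjoint unions to products. It remains to show that it respects \eqref{dpr}. With $E=D\cap D'$, we must prove
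\begin{equation}\label{symdpr}
\big[\Sym^k\big(Y_\infty\sqcup\PP_E(\cO(D)\oplus\cO)\big)\big]=[\Sym^k(D\sqcup D')].
\end{equation}

Denote quotients by $\CC^*$ with a bar, and put $\cA=[\AAA^1/\CC^*]$. The stack $\overline{\Pi^\circ}$ classifies maps to $\PP^1$ with a decomposition of the pull-back of $0$ into two divisors. So there is a map $Y\to\overline{\Pi^\circ}$ under which $D$, $D'$ and $E$ are the preimages of $\Delta_0$, $\Delta_1$ and the node.

Map $D$ and $D'$ to $\cA$ by $x$ and $y$ respectively. Map $\overline{\Pi'}$ and $\overline{\Pi''}$ to $\cA$ by the divisors $\Delta_1+\sigma_1$ and $\Delta_0+\sigma_0$. Over $s\neq\infty$ these two maps are also given by $x$ and $y$. They identify each of $\overline{\Pi'}$ and $\overline{\Pi''}$ with the blow-up of $\cA\times\PP^1$ at the origin. Therefore
\[
R^-=Y\sqcup(E\times_{B\CC^*}\overline\Pi),\qquad
R^+=(D\times_\cA\overline{\Pi'})\sqcup(D'\times_\cA\overline{\Pi''})
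\]
are cycles on $Z$ with maps to $\overline\Pi$. Their fibers over $\infty$ are the two disjoint unions in \eqref{symdpr}. For either sign, the preimages of $\overline\Delta_0$ and $\overline\Delta_1$ are
\begin{equation}\label{samepieces}
D\sqcup(E\times_{B\CC^*}\overline\Delta_0)\qquad\text{and}\qquad D'\sqcup(E\times_{B\CC^*}\overline\Delta_1),
\end{equation}
as stacks over $Z\times\overline\Delta_0$ and $Z\times\overline\Delta_1$.

Take $J=\{1,\dots,k\}$. Form the fiber product of $(R^\pm)^k$ and $[\widetilde\Pi^J/(\CC^*)^k]$ over $\overline\Pi\times\dots\times\overline\Pi$, and let $Y^\pm$ be its quotient by $S_k$. By \S\ref{sec:conv} this is a cycle on $\Sym^kZ$. Its fiber over $\infty$ is $\Sym^kR^\pm_\infty$. Its fiber over $0$ is the sum of the pull-backs of the divisors $D_a$. By Lemma \ref{lem:toric}(i) and \eqref{samepieces}, the pull-back of $D_a$, together with its maps to $\Sym^kZ$ and to $[D_a/(\CC^*)^k\rtimes S_k]$, is the same for both signs. Lemma \ref{lem:exchange} now gives \eqref{symdpr}. \qed

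\begin{Rmk}\label{rmk:ordered}
The pull-back of $\Sym^k\tau$ along $Z^k\to\Sym^kZ$ is $\tau^{\times k}$. Indeed, the two constructions agree on cycles, and after summing over $k$ both take sums to shuffle products.
\end{Rmk}

\subsection{Derived stacks of quasimaps}\label{sec:derived}
Curves are balanced twisted curves, their markings are gerbes which are not trivialized, and quasimaps are representable, as in \cite{AGV,CCK}. The classes $\psi_j$ are those of the coarse curve. The stack $\fM^{tw}_{g,n}$ of twisted curves is smooth and its boundary has normal crossings. If $t$ is a local equation for the branch of a node with stabilizer of order $r$, then $t^r$ is a smoothing parameter for the node of the coarse curve \cite{Ol}.

We regard $\fQ_{g,n}(X,\beta)$ as an open substack of the derived stack of maps from the universal curve over $\fM^{tw}_{g,n}$ to $[W/G]$, which is algebraic by \cite{HLP}. Its relative tangent complex is $R\pi_*u^*\TT_{[W/G]}$. The complex $u^*\TT_{[W/G]}$ lies in degrees $\leq1$, and on each curve its first cohomology sheaf is supported at the base points. Hence $\fQ_{g,n}(X,\beta)$ is quasi-smooth. The induced obstruction theory on $Q^\ke_{g,n}(X,\beta)$ is the usual one.

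The stack $\cI$ classifies a gerbe $\Sigma$ banded by a cyclic group of roots of unity, a representable map $\Sigma\to X$, and a line bundle $T$ on $\Sigma$ on which the band acts by its standard character. It is smooth over $\bI$. The line bundle $T^{\br}$ descends to $\cI$, and trivializing it amounts to trivializing $\Sigma$. Thus the inertia stack $IX$ is a $\CC^*$-torsor over $\cI$, and
\begin{equation}\label{gerbe}
\cI\longrightarrow\bI\times B\CC^*
\end{equation}
is a gerbe of degree $1/\br$.

The stack $\fT_\beta$ is the open substack of $\cI\times_{\bI}\fQ_{0,1}(X,\beta)$, formed using $\cev$, where the domain is smooth. The band acts trivially on $\Theta=T\otimes T'$, so $\Theta$ is a line bundle on $\fT_\beta$. By boundedness of quasimaps \cite[Theorem 3.2.5, Remark 3.2.10]{CKM}, applied to a cover of the tail by $\PP^1$, only finitely many $\fT_\beta$ of each degree are nonempty.

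Let $\fD_k$ be the stack of twisted curves with $k$ ordered, disjoint, unmarked rational tails attached to the rest of the curve. On the locus where these tails have positive degree, restricting a quasimap to the pieces gives an isomorphism
\begin{equation}\label{gluing}
\fQ_{g,n}(X)\times_{\fM^{tw}_{g,n}}\fD_k\ \cong\ \fQ_{g,n+k}(X)\times_{\cI^k}\fT^k .
\end{equation}
Indeed, nodes are not base points, so on classical truncations this is the gluing of twisted curves and maps in \cite[\S5, Appendix A]{AGV}. On tangent complexes relative to $\fD_k$ it is an isomorphism by the normalization sequence at the $k$ nodes. The inverse of \eqref{gluing} defines $\gl$. The normal bundle of the boundary branch of the $a$-th node is the line bundle $\Theta$ of the $a$-th factor.

\begin{Lemma}\label{lem:iproper}
The morphism $i:\fQ_{g,n}(X,\beta)\to\fQ_{g,n}(\PP^N,d(\beta))\times X_0$ is proper and of Deligne--Mumford type.
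\end{Lemma}

\begin{proof}
Forgetting $l$ markings without stabilizing gives smooth morphisms
\[
Q^{0+}_{g,n+l}(\PP^N,d(\beta))\longrightarrow\fQ_{g,n}(\PP^N,d(\beta)),
\]
which are jointly surjective as $l$ varies. A quasimap is stable exactly when its image under $i$ is. So the base change of $\fQ_{g,n}(X,\beta)$ is the open and closed substack of $Q^{0+}_{g,n+l}(X,\beta)$ where the extra markings are untwisted. This is a Deligne--Mumford stack, proper over $X_0$. Since $Q^{0+}_{g,n+l}(\PP^N,d(\beta))$ is separated, the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:Aproper}
The stacks $A_\beta$, $E_\beta$ and $P_\beta$ are quasi-smooth. They are proper and of Deligne--Mumford type over $\cI$.
\end{Lemma}

\begin{proof}
They are smooth over $\fT_\beta$, hence quasi-smooth. Since $E_\beta$ is the divisor $w=0$ in $A_\beta$, it is enough to prove the second assertion for $A_\beta$. Put $m=d(\beta)$.

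First let $X=\PP^N$. Work over the chart $u_0\neq0$ and trivialize $T$. A point of $A_m$ is given by $N+1$ polynomials $u_j(\zeta)$ of degree at most $m$ and a cotangent vector $w$ at $\zeta=\infty$, modulo affine changes of $\zeta$. The coefficients of $\zeta^m$ are prescribed, and $u_0$ is monic. A unique translation kills the coefficient of $\zeta^{m-1}$ in $u_0$. Dilations act with weight $l$ on the coefficients of $\zeta^{m-l}$ and with weight $1$ on $w$. The excluded locus is the origin. So $A_m$ is a bundle of weighted projective stacks over $\PP^N\times B\CC^*$.

In general, Lemma \ref{lem:iproper} and \eqref{gerbe} show that $\fT_\beta\to\fT_m(\PP^N)\times X_0$ is proper and of Deligne--Mumford type. The same then holds for the map $w\mapsto w^{\br}$ between the total spaces of $\Theta^\vee$, under which $A_\beta$ is the preimage of $A_m(\PP^N)\times X_0$. Thus $A_\beta$ is proper and of Deligne--Mumford type over $B\CC^*\times X_0$. So is $\cI$, and the assertion follows.
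\end{proof}

\section{Proof of Theorem \ref{Main}}

\subsection{Overview}
Fix $m$ and $(g,n,\beta)$ with
\begin{equation}\label{range}
2g-2+n+d(\beta)/m>0 .
\end{equation}
Write $Q^\pm$ for $Q^{\ke_\pm}$ and $\fQ^{ss}$ for $\fQ^{ss}_{g,n}(X,\beta)$. Let $\fT_m$, $A$, $E$, $P$ be the unions of $\fT_{\beta'}$, $A_{\beta'}$, $E_{\beta'}$, $P_{\beta'}$ over the classes of degree $m$. The main step is the following form of the wall-crossing, in which each side is the class of a single stack.

\begin{Thm}\label{thm:positive}
The identity $\lan P\ran^{\ke_-}_{g,n,\beta}=\lan A\ran^{\ke_+}_{g,n,\beta}$ holds in $\Omega(\fQ^{ss}/X_0)$. It also holds after dividing by any subgroup $\Gamma\subset S_n$.
\end{Thm}

We will realize the two sides as the fibers at infinity of two families, and apply Lemma \ref{lem:exchange}. All constructions commute with permutations of the markings, so we leave $\Gamma$ out of the notation.

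\subsection{Boundary strata}
Let $\fM$ be the stack of twisted curves with a nonnegative degree assigned to each component, as in \cite[\S2.1]{Z}. We require that the total degree be $d(\beta)$, that rational tails have degree at least $m$, and that rational bridges have positive degree. The stack $\fM$ is \'etale over $\fM^{tw}_{g,n}$, and $\fQ^{ss}$ maps to it.

An \emph{$m$-tail} is an unmarked smooth rational component of degree $m$ with exactly one node. By \eqref{range}, distinct $m$-tails are disjoint, and a semistable quasimap lies in $Q^-$ exactly when it has no $m$-tail. It lies in $Q^+$ exactly when it has no base point of length $m$.

In a curve of $\fM$, an unmarked genus zero subcurve of degree $m$ attached at a single node must be irreducible. Hence the curves with an $m$-tail form a normal crossings divisor in $\fM$, whose branches at a point correspond to the $m$-tails. We may cover $\fM$ by smooth charts $U$ on which this divisor is a union of smooth branches $\{t_j=0\}$, $j\in J$. They define a smooth morphism $U\to[\AAA^J/(\CC^*)^J]$.

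Suppose we are given, for each finite set $J$, a $(\CC^*)^J$-equivariant morphism of schemes $F_J\to\AAA^J$, functorial for bijections. Suppose also that the locus $t_j\neq0$ in $F_J$ is identified with $F_{J\setminus\{j\}}\times\CC^*$, compatibly with bijections and independently of the order in which indices are removed. We call this a \emph{compatible system}. The spaces
\[
U\times_{[\AAA^J/(\CC^*)^J]}[F_J/(\CC^*)^J]
\]
then glue to a representable morphism $\fM[F]\to\fM$. Indeed, near a point of the overlap of two charts we may discard the branches which miss the point, and the remaining branches are canonically in bijection. If all $F_J$ are smooth, so is $\fM[F]$. A proper morphism of compatible systems induces a proper morphism of the associated stacks.

\subsection{Two degenerations}
Let $V$ be a $\CC^*$-scheme with an equivariant morphism $(t,s):V\to\AAA^1\times\PP^1$ which is an isomorphism over $t\neq0$. Suppose that an invariant open subset of $V$ is given. We call its points \emph{good}. The fiber powers $V^J$ over $\PP^1$ form a compatible system $V^\bullet$.

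A point of $\fQ^{ss}\times_\fM\fM[V^\bullet]$ consists of a semistable quasimap, a point $s\in\PP^1$, and for each $m$-tail a point of $V$ over $(0,s)$. The latter depends on a trivialization of the line $\Theta$ of the tail, so its orbit is well defined. We give each smooth point $p$ of the curve a \emph{label} in $[V/\CC^*]$. If $p$ lies on an $m$-tail, the label is the orbit attached to that tail. Otherwise it is the unique orbit over $s$ with $t\neq0$.

\begin{Def}
A point of $\fQ^{ss}\times_\fM\fM[V^\bullet]$ is \emph{stable} if every base point of length $m$ has a good label. The stable locus is denoted by $Q_{g,n}[V]$.
\end{Def}

Stability is an open condition. To see this, note that near a smooth point of the $j$-th tail the label is given by the $j$-th factor of $V^J$, because nearby points of the universal curve lie on that tail if $t_j=0$ and on no $m$-tail otherwise. Points on no $m$-tail form an open set. So the label is continuous on the smooth locus of the universal curve. The base points of length $m$ form a closed subset of the universal curve which is contained in the smooth locus. Those whose label is not good therefore have closed image in the base.

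We apply this to
\[
V^-=\Pi^\circ\sqcup\Pi,\qquad\qquad V^+=\Pi'\sqcup\Pi''.
\]
In both cases we take $t=x$ on the first summand and $t=0$ on the second. The good points are those of
\[
\Pi^\circ\setminus\Delta_0=\Pi''\setminus(\Delta_0\cup\sigma_0),
\]
viewed in the first summand of $V^-$ and in the second summand of $V^+$.

The natural maps $V^\pm\to\Pi$ are local isomorphisms. By Lemma \ref{lem:toric}, the schemes
\[
\widetilde V^\pm_J=(V^\pm)^J\times_{\Pi^J}\widetilde\Pi^J
\]
are smooth and form a compatible system. Let
\[
Y^\pm\subset\fQ^{ss}\times_\fM\fM[\widetilde V^\pm]
\]
be the preimage of $Q_{g,n}[V^\pm]$. It is quasi-smooth by \S\ref{sec:conv}, it maps to $\fQ^{ss}\times\PP^1$, and it is proper over $Q_{g,n}[V^\pm]$.

\begin{Lemma}\label{lem:infty}
The families $Y^\pm$ are trivial over $\PP^1\setminus\{0\}$. The fibers $Y^-_\infty$ and $Y^+_\infty$ are the stacks which define $\lan P\ran^{\ke_-}_{g,n,\beta}$ and $\lan A\ran^{\ke_+}_{g,n,\beta}$.
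\end{Lemma}

\begin{proof}
Over $s\neq0$ all the data are products with the $s$-line, and $Y^\pm=Q_{g,n}[V^\pm]$.

Write $V^\pm=V_1\sqcup V_2$. Then $(V^\pm)^J$ is the disjoint union over $I\subset J$ of $V_2^I\times_{\PP^1}V_1^{J\setminus I}$, and the piece indexed by $I$ lies over the stratum $\{t_j=0,\ j\in I\}$. Let $\fT_m[V_2]$ be the stable locus in the $V_2$-bundle over $\fT_m$ associated to $\Theta$. Cutting off $m$-tails and marking the nodes preserves semistability and \eqref{range}. So \eqref{gluing} gives, over all of $\PP^1$,
\begin{equation}\label{decomp}
Q_{g,n}[V^\pm]=\coprod_{k\geq0}\Big[\Big(Q_{g,n+k}[V_1]\times_{(\cI\times\PP^1)^k}\fT_m[V_2]^k\Big)\Big/S_k\Big],
\end{equation}
where on the right we take the part of total class $\beta$.

Now set $s=\infty$. For $V^-$, the fiber of $V_1$ is $\CC^*$ and all its points are good, which gives $Q^-_{g,n+k}$. The fiber of $V_2$ is $\PP^1$ with no good points, which gives $P$. For $V^+$, the fiber of $V_1$ is the $t$-line with no good points, which gives $Q^+_{g,n+k}$. The fiber of $V_2$ is the line with coordinate $w=1/x$, whose good locus is $w\neq0$, which gives $A$.
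\end{proof}

\subsection{The central fibers}
By Lemma \ref{lem:toric}, the preimages of $D_a$ in $\widetilde V^\pm_J$ form a compatible system. They define divisors $D_a^\pm$ on $Y^\pm$ with $Y_0^\pm=\sum_aD_a^\pm$. These are empty for $a>d(\beta)/m$.

\begin{Lemma}\label{lem:match}
For each $a$ there is an isomorphism $D_a^+\cong D_a^-$ over $\fQ^{ss}$ which identifies the restrictions of $D_b^+$ and $D_b^-$ for all $b$.
\end{Lemma}

\begin{proof}
For either sign, the preimage of $\Delta_0$ in $V^\pm$ is
\[
(\Delta_0\setminus\sigma_0)\sqcup\Delta_0 .
\]
Here $t=x$ on the first piece, $t=0$ on the second, and there are no good points. For either sign, the preimage of $\Delta_1$ is
\[
(\Delta_1\setminus\sigma_1)\sqcup\Delta_1 .
\]
Here $t=0$ on both pieces, and the good points are the points of the first piece other than the node. That piece lies in the first summand of $V^-$ and in the second summand of $V^+$, but this does not affect $t$ or the good locus.

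The divisor $D_I$ maps to a product of copies of $\Delta_0$ and $\Delta_1$. So these identifications give an equivariant isomorphism between the preimages of $D_I$ in $\widetilde V^+_J$ and $\widetilde V^-_J$. It commutes with the maps to $\AAA^J$ and to $\widetilde\Pi^J$. It is compatible with bijections of $J$ and with the removal of an index $j$ on the locus $t_j\neq0$.

Taking the union over $|I|=a$ gives an isomorphism of compatible systems, hence an isomorphism of stacks over $\fM$. It respects the divisors $D_b$, since they are pulled back from $\widetilde\Pi^J$. Its base change to $\fQ^{ss}$ takes good labels to good labels, in both directions, so it identifies the stable loci.
\end{proof}

\subsection{Properness}

\begin{Prop}\label{prop:proper}
The stacks $Y^+$ and $Y^-$ are Deligne--Mumford and proper over $X_0$.
\end{Prop}

\begin{proof}
We show that they are proper over $X_0\times\PP^1$. Over $s\neq0$ the assertion follows from Lemmas \ref{lem:Aproper} and \ref{lem:infty}. From now on we work over $s\neq\infty$.

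The blow-downs $(x,s)$ and $(y,s)$ of $\Pi'$ and $\Pi''$ define a proper equivariant map $V^+\to V^+_\infty\times\AAA^1$, where $y$ is matched with the coordinate $w$. It commutes with $t$, and the good locus is the preimage of the good locus. So it induces a proper representable morphism $Y^+\to Y^+_\infty\times\AAA^1$. This proves the assertion for $Y^+$.

By Lemma \ref{lem:match}, the closed substacks $D_a^-$ are then Deligne--Mumford and proper over $X_0$. They cover $Y_0^-$. It follows that $Y^-$ is of finite type and has finite stabilizers, so it is Deligne--Mumford. It also follows that the valuative criterion of properness holds whenever the generic point maps to $Y_0^-$.

It remains to treat generic points with $s\neq0$. The stack $\fT_m[\Pi]$ is a $\Pi$-bundle over $E$, so it is proper over $\cI\times\PP^1$. By \eqref{decomp}, $Y^-$ is proper over the union of the stacks $[Q_{g,n+k}[\Pi^\circ]/S_k]$. After renaming the discrete data, we may replace $Y^-$ by $Q_{g,n}[\Pi^\circ]$.

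Let $R$ be a complete discrete valuation ring over $X_0$, with algebraically closed residue field, fraction field $K$ and valuation $v$. We allow finite extensions of $R$, and extend $v$ without rescaling it. We are given $s\in R$ with $0<v(s)<\infty$ and a $K$-point over $s$, which is an $\ke_-$-stable quasimap $\xi_K$. We must show that it has a unique stable extension. By Lemma \ref{lem:iproper}, the semistable extensions of $\xi_K$ correspond, up to finite base change, to those of $i(\xi_K)$.

\smallskip
\emph{Step 1: Semistable extensions of $i(\xi_K)$.}
Let $(C^-,L^-,u^-)$ be the $\ke_-$-stable extension of $i(\xi_K)$. Let $p$ be a base point of length $m$ on its closed fiber, and trivialize $L^-$ near $p$. Some coordinate, say $u_0^-$, vanishes to order exactly $m$ at $p$ on the closed fiber. By Weierstrass preparation it has $m$ zeros specializing to $p$, counted with multiplicity. After extending $R$, choose a local coordinate $\zeta$ which vanishes at one of them. Write $u_j^-=\sum_lu_{jl}\zeta^l$ and put
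\[
\delta_p=\min_{j,\ l<m}\frac{v(u_{jl})}{m-l}\in(0,\infty].
\]
We claim that the semistable extensions of $i(\xi_K)$ are classified by numbers $\tau_p\in v(K^*)$ with $0\leq\tau_p\leq\delta_p$, one for each $p$, in such a way that:
\begin{itemize}
\item there is an $m$-tail over $p$ exactly when $\tau_p>0$, and $\tau_p$ is then the valuation of the smoothing parameter of its node;
\item the closed fiber has a base point of length $m$ over $p$ exactly when $\tau_p<\delta_p$.
\end{itemize}

Let $(C,L,u)$ be a semistable extension. Contracting the $m$-tails of its closed fiber to base points of length $m$ gives an $\ke_-$-stable extension (see \cite{To} and \cite[\S3.2]{St}), which must be $(C^-,L^-,u^-)$. If there is no tail over $p$, set $\tau_p=0$. Otherwise $C$ is obtained near $p$ by blowing up an ideal $(\zeta-a,\lambda)$, with $a$ and $\lambda\neq0$ in the maximal ideal of $R$. (Resolving the node gives a chain of rational curves, which arises from successive blow-ups at points of one section $\zeta=a$.) The node has smoothing parameter $\lambda$, and $\zeta'=(\zeta-a)/\lambda$ is an affine coordinate on the tail. Set $\tau_p=v(\lambda)$.

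Since $L$ has degree $m$ on the tail, it is the pull-back of $L^-$ multiplied by the invertible ideal $(\zeta-a,\lambda)^m\cO_C$. The sections $u^-_j$ extend to this bundle if and only if the series $\lambda^{-m}u_j^-(a+\lambda\zeta')$ have coefficients in $R$. For $j=0$ this forces all $m$ zeros of $u^-_0$ to have integral coordinate $\zeta'$. So $\lambda$ divides $a$, and we may take $a=0$. The condition then becomes $\tau_p\leq\delta_p$.

Conversely, when this inequality holds the blow-up carries a semistable extension. The node is not a base point, because $u_0^-/\zeta^m$ is a unit there. On the tail, the quasimap is given by the reductions of the polynomials $\sum_{l\leq m}u_{jl}\lambda^{l-m}\zeta'^{\,l}$. The one with $j=0$ has degree $m$ and vanishes at $\zeta'=0$. So a base point of length $m$ can only lie at $\zeta'=0$, and it occurs exactly when $\tau_p<\delta_p$. This proves the claim.

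\smallskip
\emph{Step 2: The orders of the nodes.}
When $\tau_p>0$, the corresponding extension of $\xi_K$ has a twisted node over $p$. We claim that its order $r_p$ is the same in all such extensions.

Let $\eta$ be the generic point of the component of the closed fiber of $C^-$ which contains $p$. Each extension gives a map from the spectrum of the discrete valuation ring $\cO_{C^-,\eta}$ to $X$, and these maps agree at the generic point. Since $X$ is separated, they are isomorphic. So all extensions induce the same rational map from this component to $X$.

If the node has order $r$, that rational map extends representably to the $r$-th root stack at $p$. There is at most one such $r$. Indeed, the extensions for $r$ and $r'$ agree on the $rr'$-th root stack, again by separatedness, and both numbers equal the order of the image of its stabilizer at $p$.

\smallskip
\emph{Step 3: Stability.}
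Recall that $\Pi^\circ=\{ty=s\}$ and that its good locus is $y\neq0$. If $\tau_p=0$, then $p$ remains a base point of length $m$. Its label on the closed fiber has $t\neq0$ and $y=0$, so the extension is unstable.

Suppose that $\tau_p>0$. By \S\ref{sec:derived}, the equation $t_p$ of the corresponding branch in $\fM$ has valuation $\tau_p/r_p$. A lift to $\fM[(\Pi^\circ)^\bullet]$ is a choice, for each $p$, of $y_p\in R$ with $t_py_p=s$. Such an element exists if and only if $\tau_p\leq r_pv(s)$, and it is then unique. The label on the closed fiber is good if and only if equality holds.

So an extension has a stable lift if and only if, for every $p$, we have $\tau_p\leq\delta_p$ and $\tau_p\leq r_pv(s)$, with equality in at least one of the two. In other words,
\[
\tau_p=\min\{\delta_p,\ r_pv(s)\}.
\]
After a finite extension of $R$ these numbers lie in $v(K^*)$. By Steps 1 and 2 they determine exactly one extension.
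\end{proof}

\subsection{End of the proof}
By Proposition \ref{prop:proper}, the stacks $Y^\pm$ are cycles on $\fQ^{ss}$. Lemmas \ref{lem:exchange} and \ref{lem:match} give $[Y^-_\infty]=[Y^+_\infty]$. By Lemma \ref{lem:infty} this is Theorem \ref{thm:positive}.

To deduce Theorem \ref{Main}, suppose that $2g-2+n+\ke\,d(\beta)>0$ and $m\leq1/\ke$. Let $\tau\in\Omega(\fT/\cI)$ be supported on tails of degree at most $1/\ke$. Replacing such a tail by a marking does not decrease $2g-2+n+\ke\,d(\beta)$. So Theorem \ref{thm:positive} applies to all data $(g,n+l,\beta_0)$ obtained by removing $l$ such tails, with the group $\Gamma\times S_l$. Take the fiber product of that identity with $\Sym^l\tau$ over $\Sym^l\cI$, push forward by $\gl$, and sum over $l$ and $\beta_0$. Gluing at one marking does not change the evaluation maps to $\cI$ at the others. Hence Proposition \ref{prop:sym} gives
\begin{equation}\label{shifted}
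\lan[P]+\tau\ran^{\ke_-}_{g,n,\beta}=\lan[A]+\tau\ran^{\ke_+}_{g,n,\beta}.
\end{equation}
If $\tau$ is supported in degree $m$, the whole computation takes place on $\fQ^{ss}$. Taking $\ke=1/m$ and $\tau=-[P]$ proves (i).

For (ii), apply \eqref{shifted} successively for $m=\lfloor1/\ke\rfloor,\dots,2,1$, with
\[
\tau=-[P]+\sum_{m<d(\beta')\leq1/\ke}\mu_{\beta'} .
\]
For all the discrete data which occur, $Q^-$ at the first wall is $Q^\ke$, the stack $Q^+$ at each wall is $Q^-$ at the next, and $Q^+$ at the last wall is $Q^\infty$. So these identities combine to give (ii). \qed

\subsection{Identification of the correcting class}\label{sec:ident}
We now prove Corollaries \ref{cor:Chow} and \ref{cor:num}. We use the functoriality of virtual pull-back and its compatibility with proper push-forward \cite{Ma,Kh}, and the virtual localization formula \cite{GP,AKLPR}.

First we check that $M\mapsto[M]^f$ respects \eqref{dpr}. For a divisor $D$ on $Y$, the class $[D]^f$ pushes forward to $f(c_1(\cO(D)))\cap[Y]^f$. In the situation of \eqref{dpr}, put $a=c_1(\cO(D))$ and let $h$ be the class of a fiber. Both $h^2$ and $ha$ annihilate $[Y]^f$. So the four terms push forward to the cap products of $[Y]^f$ with
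\[
h,\qquad f(a),\qquad f(-a)+h,\qquad f(a)f(-a)\Big(\frac1{f(a)}+\frac1{f(-a)}\Big)=f(a)+f(-a),
\]
and the relation holds. Therefore a morphism from the classical truncation of $Z$ to a Deligne--Mumford stack $B$, separated and of finite type over $X_0$, induces a homomorphism
\begin{equation}\label{realization}
\Omega(Z/X_0)\longrightarrow A_*(B)\otimes\Lambda .
\end{equation}
One may also cap with a Chow cohomology class of $Z$ before pushing forward.

By \eqref{gerbe}, $A^*(\cI)_\QQ=A^*(\bI)_\QQ[z]$ with $z=c_1(T^{\br})$. At a marking, $z$ pulls back to $-\psi$. For a cycle $p:M\to\cI$, put
\[
\widehat M(z)=p_*\big(\phi(\TT_{M/\cI})\cap[M]^{\vir}\big)\in(A^*(\bI)\otimes\Lambda)[[z]].
\]

\begin{Prop}\label{prop:ident}
For every $\beta$ of positive degree, $\widehat A_\beta-\widehat P_\beta=\mu^f_\beta$.
\end{Prop}

\begin{proof}
Pull back along the $\CC^*$-torsor $IX\to\cI$. Then $A_\beta$ and $P_\beta$ become Deligne--Mumford stacks with $\CC^*$-actions, proper over $IX$, and we apply virtual localization.

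Take $m=d(\beta)$, so that $E_\beta=\cI\times_{\bI}Q^{\ke_+}_{0,1}(X,\beta)$. On it we have $c_1(\Theta)=(z-\psi)/\br$. The fixed locus of $P_\beta$ consists of two copies of $E_\beta$, with normal bundles $\Theta$ and $\Theta^\vee$. In $A_\beta$, the divisor $w=0$ is a fixed copy of $E_\beta$ with normal bundle $\Theta^\vee$. Its contribution cancels in the difference.

On the rest of $A_\beta$, the vector $w$ identifies $T$ with the dual of $T'$. A trivialization of $T^{\br}$ is then an affine coordinate on the tail, up to translation. So this open set is the stack of parametrized quasimaps used to define $I^f_\beta$, divided by the group of translations. As in the proof of Lemma \ref{lem:Aproper}, the translations act freely and locally have a $\CC^*$-invariant slice. Their Lie algebra has weight $z$. Hence the fixed locus is $F_\beta$, and its virtual normal bundle is $N_\beta$ minus a line of weight $z$. Since $IX\to\bI$ has degree $1/\br$, its contribution is $f(z)I^f_\beta(z)$. We obtain
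\begin{equation}\label{Ifunction}
f(z)I^f_\beta(z)=\big(\widehat A_\beta-\widehat P_\beta\big)
+\frac1{\phi(T_{\bI})}\;\cev_*\left(\frac{[Q^{\ke_+}_{0,1}(X,\beta)]^f}{f((z-\psi)/\br)}\right).
\end{equation}

The first term on the right is a power series, so it is fixed by $[\ ]_{+,f}$. In the second term $\psi$ is nilpotent, and $1/f((u-\psi)/\br)$ is the sum of $\br/(u-\psi)$ and a power series. So the residue in \eqref{trunc} reproduces this term, and $[\ ]_{+,f}$ annihilates it.
\end{proof}

Let $Q=Q^\ke_{g,n+k}(X,\beta_0)$ and let $M_1,\dots,M_k$ be cycles over $\cI$. By base change, the class $[Q\times_{\cI^k}(M_1\times\dots\times M_k)]^f$ pushes forward to
\[
\prod_{a=1}^kev_{n+a}^*\widehat M_a(-\psi_{n+a})\cap[Q]^f .
\]
In rational Chow groups, a quotient by $S_k$ contributes the factor $1/k!$. By Remark \ref{rmk:ordered} and Proposition \ref{prop:ident}, the $k$-th symmetric power of $\sum\mu_{\beta'}$ therefore contributes $1/k!$ times $k$ insertions of $\sum\mu^f_{\beta'}(-\psi)$.

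The contraction $c$ is defined on all semistable quasimaps to $\PP^N$ \cite[\S3.2]{St}. One twists $L$ by $m$ times the divisor of $m$-tails in the universal curve, and descends it with its sections to the contracted curve. The composite $c\circ i\circ\gl$ is the projection to $Q^+_{g,n+k}(X)$ followed by $b_k\circ c\circ i$. Applying \eqref{realization} for the map $c\circ i$ to Theorem \ref{Main}(i) gives Corollary \ref{cor:Chow}.

If $X$ is a complete intersection, the contracted sections satisfy the same homogeneous equations as the original ones. So $c$ maps the classical truncation of $\fQ^{ss}_{g,n}(X,\beta)$ to $Q^-_{g,n}(X,\beta)$, which gives the last assertion of that corollary.

Finally, the descendant classes at the first $n$ markings are defined on $\fQ_{g,n}(X,\beta)$ and are preserved by $\gl$. Capping Theorem \ref{Main}(ii) with them and pushing forward to a point gives Corollary \ref{cor:num}. \qed

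\begin{Rmk}
The push-forward of the virtual structure sheaf also respects \eqref{dpr}. Indeed $[\cO_{D+D'}]=[\cO_D]+[\cO_{D'}]-[\cO_{D\cap D'}]$, and the structure sheaf of a $\PP^1$-bundle pushes forward to that of its base. So Theorem \ref{Main} gives an identity in the Grothendieck group of coherent sheaves on $B$, with integer coefficients. The symmetric powers in \eqref{bracket} then give permutation-equivariant insertions, as in the formula of \cite{ZZ}.
\end{Rmk}

\end{document}
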